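\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lemma}[Th]{Lemma}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\fin}{\hfill$\Box$\vspace{\baselineskip}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp preservation of unconditional series\\ on real Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez and Guti\'errez deduced the preservation of unconditional series by
$k$-homogeneous polynomials from an inequality whose constant, for real
scalars, is $(2k)^k/k!$. We show that the best constant $C_k$ is at most $k^2/2$
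for all $k\geq2$, with equality for every even $k$. For multipliers in $[0,1]$,
the best constant is exactly $2k^2$ in every degree. Odd degrees behave
differently: along them, all the limit points of $C_k/k^2$ lie in
$[4/\pi^2,1/2)$. We also determine how much smoothness the preservation theorem
needs. Mappings of Gevrey class $2$ vanishing at the origin preserve
unconditionally converging series, and those of Beurling type on bounded sets
preserve weakly unconditionally Cauchy series. Examples on $c_0$ show that both
conditions are optimal.
\end{abstract}

Gonz\'alez and Guti\'errez \cite[Theorem 2]{GG} proved that a polynomial between
Banach spaces, vanishing at the origin, preserves both weakly unconditionally
Cauchy (w.u.C.) series and unconditionally converging (u.c.) series. The
quantitative form of their theorem \cite[Lemma 1]{GG} is the inequality
\begin{equation}\label{main}
\sup_{|\epsilon_j|\leq1}\Big\|\sum_{j=1}^n\epsilon_jPx_j\Big\|
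\leq C_k\sup_{|\nu_j|\leq1}\Big\|P\Big(\sum_{j=1}^n\nu_jx_j\Big)\Big\|
\end{equation}
for $k$-homogeneous $P$. The constant is $1$ for complex scalars, as in the work
of Aron and Globevnik \cite{AG}, and they obtained $(2k)^k/k!$ for real scalars.
In \cite{GG2} they extended the theorem to holomorphic mappings, locally in the
case of w.u.C.\ series. Here we study the best constant in the real case, and the
extent to which analyticity is needed.

From now on, $C_k$ is the best constant in (\ref{main}) for real spaces, and
$C_k^+$ is the best constant when the supremum on the right is restricted to
$0\leq\nu_j\leq1$. The scalar form of this problem was studied by Aron, Beauzamy
and Enflo \cite{ABE}, who gave upper bounds of order $k^2$ and examples of slower
growth. Moreover, Filmus, Hatami, Keller and Lifshitz \cite[Theorem 3.3]{FHKL}
derived from Sarantopoulos' Markov inequality \cite{Sa} a sharp estimate on the
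discrete cube which implies $C_k^+\leq2k^2$. Their extremal functions are not
homogeneous, so they give no lower bound in (\ref{main}). To our knowledge, even
the order of growth of $C_k$ and $C_k^+$ was not known.

We prove that $C_k^+=2k^2$ for every $k$, and that $C_k\leq k^2/2$ for $k\geq2$,
with equality if $k$ is even. The main step is a way of making a polynomial
homogeneous without increasing its degree or its bound on the positive cube. It
is based on the tracial joint spectral measures of Hein\"avaara \cite{He}. One
might then expect that $C_k\sim k^2/2$, but we show that this is false: for odd
$k$ the quotient $C_k/k^2$ is asymptotically at least $4/\pi^2$, and is bounded
away from $1/2$ for large $k$. We do not determine the exact value of $C_k$ for
odd $k$.

In the last section we extend the preservation theorem to mappings whose $r$-th
derivatives grow like $r!^2$, and we show that it fails beyond this rate.
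H\'ajek \cite{Ha} extended several compactness properties of polynomials on $c_0$
to $C^2$ functions. By contrast, for the preservation of series it is not enough
that all the derivatives be bounded.

The letters $E$ and $F$ denote real Banach spaces, and $(e_j)$ is the unit vector
basis of $\R^n$ or $c_0$. For a finite or infinite sequence in $E$ we put
$$
w\big((x_j)\big)=\sup_n\sup_{|\epsilon_j|\leq1}\Big\|\sum_{j\leq n}\epsilon_jx_j\Big\|
=\sup_{\varphi\in B_{E^*}}\sum_j|\varphi(x_j)|.
$$
Thus $\sum x_j$ is w.u.C.\ exactly when this number is finite, and is u.c.\
exactly when $w((x_j)_{j\geq n})\to0$. We write $D^rf(x)$ for the $r$-th
derivative of $f$, with its norm as an $r$-linear map, $\Ex$ for expectation, and
$t_+=\max(t,0)$. Matrices carry the Euclidean operator norm.

\section{Best constants for homogeneous polynomials}

In this section we compute $C_k^+$ for all $k$ and $C_k$ for even $k$, and we
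obtain the upper estimate in odd degree. By considering
$\nu\mapsto\varphi(P(\sum\nu_jx_j))$ with $\varphi\in B_{F^*}$, one sees that
$C_k$ and $C_k^+$ are the least constants such that
$$
\sum_{j=1}^n|P(e_j)|\leq C_k\sup_{[-1,1]^n}|P|,\qquad
\sum_{j=1}^n|P(e_j)|\leq C_k^+\sup_{[0,1]^n}|P|
$$
for all $n$ and all $k$-homogeneous polynomials $P:\R^n\to\R$.

We shall use the main theorem of \cite{He}. It asserts that, for Hermitian
matrices $A,B$ of the same size, there is a positive measure $\mu_{A,B}$ on
$\R^2$ such that
$$
\tr\,(Hf)(\alpha A+\beta B)=\int f(\alpha a+\beta b)\,d\mu_{A,B}(a,b)
\qquad(\alpha,\beta\in\R)
$$
whenever $f$ is measurable and $f(t)/t$ is locally integrable. Here
$(Hf)(x)=\int_0^1f(xt)(1-t)t^{-1}dt$. In particular, for every integer $N\geq1$,
\begin{equation}\label{hein}
\tr\,(\alpha A+\beta B)_+^N=N(N+1)\int(\alpha a+\beta b)_+^N\,d\mu_{A,B}.
\end{equation}
When $B$ has rank one, the part of this measure off the line $b=0$ satisfies a
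bound independent of the size of the matrices.

\begin{Lemma}\label{measure}
Let $A$ be a real symmetric $n\times n$ matrix, $v\in\R^n$ and $B=vv^T$. Let
$\mu$ be the restriction of $\mu_{A,B}$ to $\{b>0\}$.

(a) If $\alpha A+\beta B\leq\gamma I$ with $\gamma\geq0$, then
$\alpha a+\beta b\leq\gamma$ $\mu$-almost everywhere.

(b) For $1\leq l\leq N$,
$$
N(N+1)\int a^{N-l}b^l\,d\mu=\binom{N-1}{l-1}^{-1}
\sum_{\substack{j_1+\cdots+j_l=N-l\\ j_i\geq0}}\ \prod_{i=1}^l\langle A^{j_i}v,v\rangle .
$$

(c) If $A+\beta B\leq I$, then $N(N+1)\int(a+\beta b)_+^N\,d\mu\leq1$ for all
$N\geq1$.
\end{Lemma}

\Proof (a) By (\ref{hein}), $\int(\alpha a+\beta b)_+^Nd\mu_{A,B}\leq n\gamma^N$
for all $N$. This gives the assertion even for $\mu_{A,B}$. In particular,
$b\geq0$ almost everywhere for $\mu_{A,B}$.

(b) Using (\ref{hein}) for $(\alpha,\beta)$ and $(-\alpha,-\beta)$, we see that
the monomials of degree $N$ are integrable, and that
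$\tr(A+\beta B)^N=N(N+1)\int(a+\beta b)^Nd\mu_{A,B}$. Differentiation in $\beta$
gives
$$
\langle(A+\beta B)^{N-1}v,v\rangle=N(N+1)\int b\,(a+\beta b)^{N-1}d\mu,
$$
and we compare the coefficients of $\beta^{l-1}$.

(c) Put $M=A+\beta B$ and let $s>0$. The eigenvalues, in decreasing order,
interlace: $\lambda_i(M-sB)\geq\lambda_{i+1}(M)$ for $i<n$. Hence
$\tr M_+^N-\tr(M-sB)_+^N\leq\lambda_1(M)_+^N\leq1$. By (\ref{hein}), this reads
$$
N(N+1)\int\big[(a+\beta b)_+^N-(a+\beta b-sb)_+^N\big]\,d\mu\leq1 .
$$
Now let $s\to\infty$ and use monotone convergence. \fin

This leads to the homogenization announced above.

\begin{Lemma}\label{homog}
Let $q(t)=\sum_{l=1}^kq_lt^l$ satisfy $0\leq q\leq1$ on $[0,1]$. For every $n$
there is a $k$-homogeneous polynomial $Q$ on $\R^n$ such that $0\leq Q\leq1$ on
$[0,1]^n$ and $Q(e_j)=q(1/n)$ for all $j$.
\end{Lemma}

\Proof Put $m_r(y)=n^{-1}\sum_jy_j^r$ and
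$$
Q(y)=\sum_{l=1}^kq_l\binom{k-1}{l-1}^{-1}
\sum_{\substack{r_1+\cdots+r_l=k\\ r_i\geq1}}m_{r_1}(y)\cdots m_{r_l}(y).
$$
The inner sum has $\binom{k-1}{l-1}$ terms and $m_r(e_j)=1/n$, so
$Q(e_j)=q(1/n)$.

Given $y\in[0,1]^n$, take $A=\diag(y)$ and $v=(\sqrt{y_j/n})_j$ in
Lemma~\ref{measure}. Then $\langle A^jv,v\rangle=m_{j+1}(y)$, and
$B\leq A\leq I$ by the Cauchy--Schwarz inequality. Part (a) shows that
$0<b\leq a$ almost everywhere, and part (b) gives
$$
Q(y)=k(k+1)\int a^kq(b/a)\,d\mu .
$$
By (c), with $\beta=0$, this number belongs to $[0,1]$. \fin

For the upper estimate in odd degree we shall average over the spectral measures
of the matrices
$$
J(\alpha,\beta)=uv^T+vu^T-\langle u,v\rangle I,
$$
where $u=(\sin\alpha,\cos\alpha,0)^T$ and $v=(\sin\beta,0,\cos\beta)^T$. Put
$\gamma=\langle u,v\rangle=\sin\alpha\sin\beta$. This matrix fixes $u+v$, changes
the sign of $u-v$, and acts as $-\gamma$ on $\{u,v\}^\perp$. Hence
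$\|J(\alpha,\beta)\|=1$.

\begin{Lemma}\label{average}
Let $k\geq3$ be odd, and let $P$ be a $k$-homogeneous polynomial with
$|P|\leq1$ on $[-1,1]^n$. There is a real $k$-homogeneous polynomial $\Phi$ on the
real symmetric $3\times3$ matrices, with $|\Phi(J)|\leq\|J\|^k$, such that
$G(\alpha,\beta)=\Phi(J(\alpha,\beta))$ is a trigonometric polynomial of degree
at most $k$ in each variable, and
$$
|G|\leq1,\qquad G(0,0)=0,\qquad G_{\alpha\beta}(0,0)=2\sum_j|P(e_j)| .
$$
\end{Lemma}

\Proof Changing the signs of some variables, we may assume that $P(e_j)\geq0$
for all $j$. Put $c=\sum_jP(e_j)$. Given $J$, let $X_1,\ldots,X_n$ be
independent, with law the spectral measure of $J$ at $e_1$, so that
$\Ex X_j^r=(J^r)_{11}$ and $|X_j|\leq\|J\|$. Then $\Phi(J)=\Ex P(X)$ is a
$k$-homogeneous polynomial in $J$, bounded by $\|J\|^k$. It equals
$c\,(J^k)_{11}$ plus a linear combination of products of at least two factors
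$(J^r)_{11}$ with $r\geq1$. The entries of $J(\alpha,\beta)$ are bilinear in
$u,v$, which gives the assertion on the degree of $G$.

Near the origin, with $w_\pm=(\sin\alpha\pm\sin\beta)^2/(2\pm2\gamma)$, we have
$$
(J(\alpha,\beta)^r)_{11}=w_++(-1)^rw_-+(-\gamma)^r(1-w_+-w_-).
$$
This is $O(\alpha^2+\beta^2)$ for every $r\geq1$. For $r=k$ it equals
$2\alpha\beta$ up to terms of order at least four. Therefore
$G(\alpha,\beta)=2c\,\alpha\beta+O((\alpha^2+\beta^2)^2)$. \fin

\begin{Th}\label{best}
We have $C_k^+=2k^2$ for every $k\geq1$. Moreover, $C_k\leq k^2/2$ for every
$k\geq2$, and $C_k=k^2/2$ for every even $k$.
\end{Th}

\Proof If a trigonometric polynomial $G(\alpha,\beta)$ has degree at most $k$ in
each variable and $|G|\leq1$, two applications of Bernstein's inequality give
$|G_{\alpha\beta}(0,0)|\leq k^2$. So Lemma~\ref{average} yields $C_k\leq k^2/2$
for odd $k\geq3$.

The same observation gives a short proof of the known bound $C_k^+\leq2k^2$. Let
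$P$ be $k$-homogeneous with $|P|\leq1$ on $[0,1]^n$. Take independent
$\{0,1\}$-valued variables $X_j$, with mean $s$ if $P(e_j)\geq0$ and mean $t$
otherwise. Then $g(s,t)=\Ex P(X)$ is a polynomial of total degree at most $k$,
bounded by $1$ on $[0,1]^2$, and $g_s(0,0)-g_t(0,0)=\sum_j|P(e_j)|$. For
$$
G(\alpha,\beta)=g\Big(\sin^2\frac{\alpha+\beta}2,\ \sin^2\frac{\alpha-\beta}2\Big)
$$
we obtain $\frac12\sum_j|P(e_j)|=G_{\alpha\beta}(0,0)\leq k^2$.

For the converse, apply Lemma~\ref{homog} to $q(t)=(1-T_k(1-2t))/2$, where $T_k$
is the Chebyshev polynomial. The $k$-homogeneous polynomial
$P(y,z)=Q(y)-Q(z)$ is bounded by $1$ on $[0,1]^{2n}$, and
$$
\sum_{j=1}^{2n}|P(e_j)|=2n\,q(1/n)\longrightarrow2q'(0)=2k^2\qquad(n\to\infty).
$$
Hence $C_k^+=2k^2$.

Finally, let $k=2d$. Averaging a $k$-homogeneous polynomial over all changes of
sign of the variables preserves its values at the $e_j$ and does not increase its
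supremum on $[-1,1]^n$. The polynomials so obtained are exactly those of the form
$Q(x_1^2,\ldots,x_n^2)$ with $Q$ $d$-homogeneous. Thus
$C_k=C_d^+=2d^2=k^2/2$. \fin

\section{Polynomials of odd degree}

In this section we show that $C_k$ also grows quadratically along the odd
integers, but with a smaller factor. We begin with the lower estimate, which is
a second application of Lemma~\ref{measure}.

\begin{Prop}\label{lower}
As $k\to\infty$ through odd values, $C_k\geq(4/\pi^2-o(1))\,k^2$.
\end{Prop}

\Proof Let $k$ be large and odd. Put
$$
h=2\lceil k^{2/3}\rceil,\quad d=\frac{k-3h-1}2,\quad\delta=k^{-1/2},\quad
N=\lfloor2d(1-3\delta)\rfloor,
$$
so that $2d\sim N\sim k$. For real $p,a,s$, let $\lambda_1\geq\lambda_2$ be the
eigenvalues of $M=\left(\begin{smallmatrix}p&s\\s&a\end{smallmatrix}\right)$, and
define
$$
S=\prod_{j=1}^d(a-p\cos2\theta_j+2is\cos\theta_j),\qquad
\theta_j=\frac{(2j-1)\pi}{4d}.
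$$
We have
$$
\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2\cos2\theta_j
=(a-p\cos2\theta_j)^2+4s^2\cos^2\theta_j+p^2\sin^22\theta_j .
$$
The product of the left-hand sides is $\lambda_1^{2d}+\lambda_2^{2d}$, and so
\begin{equation}\label{S}
|S|^2\leq\lambda_1^{2d}+\lambda_2^{2d}.
\end{equation}
Write $b=s^2$. Since $\im S$ is odd in $s$,
$$
R(p,a,b)=a\,[a(a^2-p^2)]^h\,(\im S)^2
$$
is a linear combination of monomials $p^ra^jb^l$ with $r+j+2l=k$ and $l\geq1$.
The coefficient of $a^{k-2}b$ is
$(2\sum_j\cos\theta_j)^2=\sin^{-2}(\pi/(4d))$.

We claim that, if $|p|<1$ and $\|M\|\leq1$, then
\begin{equation}\label{R}
R(p,a,b)\leq(1+4^{-d})\,L_+^N+2e^2d^6e^{-h\delta}\,b,
\qquad L=a+\frac b{1-p}.
\end{equation}
As $h$ is even, we may assume that $a>0$.

Suppose first that $|a(a^2-p^2)|\leq1-\delta$. For fixed $p,a\in[-1,1]$,
inequality (\ref{S}) gives $|S|\leq\sqrt2\,e$ on the interval $|s|\leq1/d$. By
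Markov's inequality, $(\im S)^2\leq2e^2d^6s^2$ on that interval. If $|s|>1/d$ and
$\|M\|\leq1$, the same bound follows directly from (\ref{S}). So $R$ is at most
the second term in (\ref{R}).

Suppose now that $|a(a^2-p^2)|>1-\delta$. Since $\delta$ is small, this forces
$a>1-\delta$ and $p^2<\delta$. We have $a\leq\lambda_1\leq1$ and
$\lambda_2=p-(\lambda_1-a)$. Hence $|\lambda_2|\leq\lambda_1/2$ and
$1-\lambda_2\leq(1+2\delta)(1-p)$. From
$$
(1-p)(1-L)=\det(I-M)=(1-\lambda_1)(1-\lambda_2)
$$
and $L\geq a$ we obtain $1-\delta<L\leq1$, and
$$
-\log\lambda_1\geq1-\lambda_1\geq\frac{1-L}{1+2\delta}
\geq\frac{1-\delta}{1+2\delta}(-\log L)\geq(1-3\delta)(-\log L).
$$
Therefore $R\leq|S|^2\leq(1+4^{-d})\lambda_1^{2d}\leq(1+4^{-d})L^N$, and the
claim is proved.

Let $u=n^{-1/2}(1,\ldots,1)^T$ and $\Pi=I-uu^T$. For $x\in\R^n$ put
$$
Y=\diag(x),\qquad p=\langle Yu,u\rangle,\qquad v=\Pi Yu,\qquad A=\Pi Y\Pi .
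$$
With $B$ and $\mu$ as in Lemma~\ref{measure}, define
$$
P(x)=k(k-1)\int R(p,a,b)\,d\mu(a,b).
$$
Since $p,v,A$ are linear in $x$, Lemma~\ref{measure}(b) shows that $P$ is a
$k$-homogeneous polynomial.

Let $x\in(-1,1)^n$, so that $|p|<1$. For $z\perp u$, minimizing the nonnegative
expression $\langle(I\mp Y)(tu+z),tu+z\rangle$ over $t\in\R$ gives
$$
\pm\langle Az,z\rangle+\frac{\langle v,z\rangle^2}{1\mp p}\leq\langle z,z\rangle .
$$
As $Au=Bu=0$, it follows that $\pm A+B/(1\mp p)\leq I$. By
Lemma~\ref{measure}(a), $b\leq(1\mp p)(1\mp a)$ almost everywhere, which means
that $\|M\|\leq1$ for $s=\sqrt b$. We may thus integrate (\ref{R}). Using
Lemma~\ref{measure}(c) and $\int b\,d\mu=\langle v,v\rangle/2\leq1/2$, we get
$$
P(x)\leq(1+4^{-d})\frac{k(k-1)}{N(N+1)}+e^2k^2d^6e^{-h\delta}=1+o(1),
$$
uniformly in $n$ and $x$. Since $P$ is odd and continuous, the same bound holds
for $|P|$ on $[-1,1]^n$.

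If $x$ is one of the vectors $e_i$, then $p=1/n$ and
$\langle A^jv,v\rangle=(1-1/n)^{j+1}/n$. For fixed $k$, the monomial $p^ra^jb^l$
therefore contributes $O(n^{-r-l})$ to $P(e_i)$. As $n\to\infty$, only
$a^{k-2}b$ survives in $\sum_iP(e_i)$, and Lemma~\ref{measure}(b) gives
$$
\lim_{n\to\infty}\sum_{i=1}^nP(e_i)=\sin^{-2}\frac{\pi}{4d}.
$$
This is asymptotic to $4k^2/\pi^2$. \fin

For the upper estimate we need two known facts. The first is the interpolation
formula behind Bernstein's inequality \cite[Chapter 11]{Bo}: if $\phi$ is entire,
of exponential type at most $1$ and bounded on $\R$, then
\begin{equation}\label{riesz}
\phi'(0)=\sum_{j\in\Z}\frac{(-1)^j}{s_j^2}\,\phi(s_j),
\qquad s_j=\Big(j+\frac12\Big)\pi .
\end{equation}
Note that $\sum_js_j^{-2}=1$. The second is Harris' inequality \cite{Har}: a
$k$-homogeneous polynomial $\Phi$ of norm at most $1$ on a real normed space,
$k\geq2$, satisfies $\|D\Phi(x)\|\leq Ck\log k\,\|x\|^{k-1}$, with $C$ absolute.
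For the use of potential theory in problems on homogeneous polynomials, see
\cite{RS}.

\begin{Th}\label{odd}
As $k\to\infty$ through odd values,
$$
\frac4{\pi^2}\leq\liminf\frac{C_k}{k^2}\leq\limsup\frac{C_k}{k^2}<\frac12 .
$$
\end{Th}

\Proof By Theorem~\ref{best} and Proposition~\ref{lower}, we only have to exclude
that the upper limit equals $1/2$. If it does, Lemma~\ref{average} provides
$\Phi_k$ and $G_k$, for a sequence of odd $k$, with
$k^{-2}(G_k)_{\alpha\beta}(0,0)\to1$. The functions $G_k(s/k,t/k)$ are bounded by
$e^{|\im s|+|\im t|}$ on $\C^2$. So a subsequence converges locally uniformly to
an entire function $g$ with the same bound, real on $\R^2$, with $g(0,0)=0$ and
$g_{st}(0,0)=1$. Applying (\ref{riesz}) in each variable,
$$
1=\sum_{j,l\in\Z}\frac{(-1)^{j+l}}{s_j^2s_l^2}\,g(s_j,s_l).
$$
Since $|g|\leq1$ on $\R^2$, we get $g(s_j,s_j)=1$ for all $j$. Thus $1-g(s,s)$,
which is nonnegative on $\R$, has a zero of order at least two at every $s_j$.

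We now estimate the growth of $g(s,s)$. Put
$$
K(z)=\begin{pmatrix}0&z&z\\z&0&1\\z&1&0\end{pmatrix},\qquad
\phi_k(z)=\Phi_k(K(z)).
$$
We have $J(\alpha,\alpha)=K(\alpha)+O(\alpha^2)$. So, for fixed real $s$, Harris'
inequality gives $\phi_k(s/k)-G_k(s/k,s/k)=O(k^{-1}\log k)$, and hence
$\phi_k(s/k)\to g(s,s)$.

The function
$$
U(z)=\frac2\pi\int_0^{\pi/2}\log|1-i\sqrt8\,z\cos\theta|\,d\theta
$$
is harmonic for $\im z>0$, continuous for $\im z\geq0$, and at least
$(\log|z|)_+$ there. For real $x$,
$$
U(x)=\log\frac{1+\sqrt{1+8x^2}}2=\log\|K(x)\| .
$$
Therefore the subharmonic function $\log|\phi_k|-kU$ is bounded above in the
upper half-plane and nonpositive on its boundary. So it is nonpositive. Using
$\log|1+\zeta|\leq\re\zeta+|\zeta|^2/2$ and the fact that $\phi_k$ has real
coefficients, we obtain
$$
\log|\phi_k(s/k)|\leq\tau|\im s|+\frac{2|s|^2}k\qquad(s\in\C),
\qquad\tau=\frac{4\sqrt2}\pi .
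$$
By Vitali's theorem, $|g(s,s)|\leq e^{\tau|\im s|}$ on $\C$.

The function $1-g(s,s)$ takes the value $1$ at the origin and has at least
$4r/\pi-4$ zeros in $|s|\leq r$. Jensen's formula gives
$4r/\pi-O(\log r)\leq2\tau r/\pi+\log2$ for large $r$. This is impossible,
because $\tau<2$. \fin

\begin{Rem}
{\rm Theorems \ref{best} and \ref{odd} show that $C_k$ has exact order $k^2$,
and that the sequence $(C_k/k^2)$ does not converge. We do not know whether it
converges along the odd integers.}
\end{Rem}

\section{Gevrey mappings}

In this section we obtain a substitute for (\ref{main}) for mappings which need
not be analytic, and we deduce the preservation of series. We combine averaging
over rotations, as in \cite{AG,GG}, with the classical idea of an almost
holomorphic extension by truncated Taylor series (see \cite{Dy}). The spaces
$\R^n$ and $\C^n$ carry the supremum norm.

\begin{Lemma}\label{gevrey}
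There is an absolute constant $C$ with the following property. If
$f:(-2,2)^n\to\R$ is $C^\infty$, $f(0)=0$, and $\|D^rf(x)\|\leq e^{-8r}r!^2$ for
all $x$ and all $r\geq1$, then $\sum_{j=1}^n|f(e_j)|\leq C$.
\end{Lemma}

\Proof All the implied constants below are absolute. Restricting $f$ to the two
sets of coordinates on which $f(e_j)$ has constant sign, we see that it suffices
to bound $|\sum_jf(e_j)|$. Let $X_1,\ldots,X_n$ be independent $\{0,1\}$-valued
variables with mean $t$, and put $g(t)=\Ex f(X)$. Then $g$ is a polynomial,
$|g|\leq1$ on $[0,1]$, $g(0)=0$ and $g'(0)=\sum_jf(e_j)$.

Fix an integer $m\geq1$. On
$\Omega=\{x+iy:x,y\in\R^n,\ \|x\|<2,\ \|y\|<2/m\}$ define
$$
\tilde f(x+iy)=\sum_{r=0}^m\frac{i^r}{r!}D^rf(x)(y,\ldots,y).
$$
For $0\leq r\leq m$ and $l=1,2$, since $r!\leq m^r$, we have on $\Omega$
$$
\frac{\|D^{r+l}f(x)\|\,\|y\|^r}{r!}
\leq e^{-8r}(r+2)^4\,r!\,(2/m)^r\leq(r+2)^4e^{-7r}.
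$$
Consequently, the first and second real derivatives of $\tilde f$ have norm
$O(1)$. For $z=x+iy$ and $v\in\R^n$, a telescoping sum gives
$$
D\tilde f(z)(v)+iD\tilde f(z)(iv)=\frac{i^m}{m!}D^{m+1}f(x)(v,y,\ldots,y).
$$
So the conjugate-linear part of $D\tilde f(z)$ has norm $O(e^{-6m})$.

Let $\rho=(1-e^{-m})^{1/2}$, and note that $1-\rho\geq e^{-m}/2$. For
$|\zeta|\leq1$ put
$$
\psi(\zeta)=-\frac1m\log(1-\rho\zeta),\qquad
\sigma_0(\zeta)=\zeta,\qquad\sigma_1(\zeta)=\frac{\zeta+\rho}{1+\rho\zeta}.
$$
Then $\psi(0)=0$, $\psi(\rho)=1$, $|\re\psi|<2$ and $|\im\psi|<2/m$. Moreover,
$\psi'$ and $\sigma_1'$ are $O(e^m)$, and $\psi''=O(e^{2m})$. Let
$\omega_1,\ldots,\omega_n$ be uniformly distributed on the unit circle,
independent of each other and of $X$. The random holomorphic disc
$$
\Gamma(\zeta)=\big(\psi(\sigma_{X_j}(\omega_j\zeta))\big)_{j=1}^n
$$
lies in $\Omega$, and satisfies $\Gamma(0)=X$ and $\|\Gamma'\|=O(e^{2m})$. Hence
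$\partial(\tilde f\circ\Gamma)/\partial\bar\zeta=O(e^{-4m})$. By the
Cauchy--Green formula, $f(X)$ differs by $O(e^{-4m})$ from the mean of
$\tilde f\circ\Gamma$ on the unit circle. Taking expectations,
\begin{equation}\label{approx}
g(t)=g_m(t)+O(e^{-4m}),\qquad
g_m(t)=\Ex\tilde f\big(\psi(e^{i\theta_1}),\ldots,\psi(e^{i\theta_n})\big).
\end{equation}
Here the $\theta_j\in[0,2\pi]$ are independent, with density $1-t+tp(\theta)$
with respect to $d\theta/2\pi$, and
$p(\theta)=(1-\rho^2)|1-\rho e^{i\theta}|^{-2}$ is the Poisson kernel. We have
$p=O(e^m)$ and $p'=O(e^{2m})$.

We next estimate $g_m''$ on $[0,e^{-m}]$. We can realize $\theta_j$ as
$\theta(t,u_j)$, where the $u_j$ are independent and uniform on $[0,2\pi]$, and
$\theta=\theta(t,u)$ is defined by $(1-t)\theta+t\int_0^\theta p=u$.
Differentiating,
$$
(1-t+tp)\,\theta_t=\theta-\int_0^\theta p,\qquad
(1-t+tp)\,\theta_{tt}=2(1-p)\theta_t-tp'\theta_t^2 .
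$$
For $t\leq e^{-m}$ this gives $\theta_t=O(1)$ and $\theta_{tt}=O(e^m)$,
uniformly in $u$. So the first and second $t$-derivatives of the vector
$(\psi(e^{i\theta_j}))_j$ have supremum norms $O(e^m)$ and $O(e^{2m})$. By the
chain rule, $g_m''=O(e^{2m})$ on $[0,e^{-m}]$. Together with (\ref{approx}) and
$g(0)=0$, this yields
$$
\frac{g(t)}t=g_m'(0)+O\Big(e^{2m}t+\frac{e^{-4m}}t\Big)\qquad(0<t\leq e^{-m}).
$$
Take $t=e^{-3m}$ and $t=e^{-3m-3}$. We find that the numbers
$a_m=e^{3m}g(e^{-3m})$ satisfy $a_{m+1}-a_m=O(e^{-m})$. Since $|a_1|\leq e^3$
and $a_m\to g'(0)$, we conclude that $g'(0)=O(1)$. \fin

\begin{Th}\label{series}
Let $f:E\to F$ be a mapping with $f(0)=0$.

(a) Suppose that $f$ is $C^\infty$ on a neighbourhood of $0$, and that there are
$M,L>0$ such that
\begin{equation}\label{G2}
\|D^rf(x)\|\leq ML^r\,r!^2\qquad(r\geq1)
\end{equation}
on that neighbourhood. Then $f$ takes u.c.\ series into u.c.\ series. It also
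takes w.u.C.\ series with $w((x_j))$ small enough into w.u.C.\ series.

(b) Suppose that $f$ is $C^\infty$ on $E$, and that for every ball and every
$L>0$ there is $M$ such that (\ref{G2}) holds on that ball. Then $f$ takes all
w.u.C.\ series into w.u.C.\ series.
\end{Th}

\Proof Assume that (\ref{G2}) holds for $\|x\|<2\delta$, where
$0<L\delta\leq e^{-8}$, and let $w((x_j))\leq\delta$. For every $n$ and every
$\varphi\in B_{F^*}$, the function
$$
\nu\in(-2,2)^n\longmapsto\frac1{e^8ML\delta}\,
\varphi\Big(f\Big(\sum_{j=1}^n\nu_jx_j\Big)\Big)
$$
satisfies the hypotheses of Lemma~\ref{gevrey}. Hence
$$
w\big((f(x_j))\big)\leq Ce^8ML\delta .
$$
This gives the second assertion of (a). Applied to the tails of a u.c.\ series,
for which we can let $\delta\to0$, it gives the first. For (b), choose
$\delta>w((x_j))$ and then $L=e^{-8}/\delta$. \fin

Part (b) applies to polynomials, to entire mappings of bounded type, and to
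mappings satisfying Gevrey estimates of some order $s<2$ on each ball. Part (a)
applies, in particular, to all real analytic mappings. Since complex spaces may
be regarded as real ones, the theorem contains the preservation results of
\cite{GG,GG2} quoted in the introduction. We finish by showing that the growth
conditions in both parts are optimal.

\begin{Prop}\label{sharp}
(a) Let $M_r>0$ satisfy $(M_r/r!^2)^{1/r}\to\infty$. There are a $C^\infty$
function $f:c_0\to\R$, with $f(0)=0$ and $\sup_x\|D^rf(x)\|\leq M_r$ for all
$r\geq1$, and a u.c.\ series $\sum x_j$ such that $\sum_jf(x_j)=\infty$.

(b) There is a $C^\infty$ function $f:c_0\to\R$, with $f(0)=0$ and
$\sup_x\|D^rf(x)\|\leq144^r\,r!^2$ for all $r\geq1$, such that
$\sum_jf(e_j)=\infty$.
\end{Prop}

\Proof For an even integer $p\geq2$, put
$$
\phi_p(z)=1-\exp\Big(-\sum_{j=1}^{2^p}z_j^p\Big)\qquad(z\in\C^{2^p}).
$$
Let $x$ be real and $\|z-x\|\leq1/(4p)$. If $|x_j|\geq1/4$, then
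$|\arg(z_j/x_j)|\leq\arcsin(1/p)\leq\pi/(2p)$, so $\re z_j^p\geq0$. Otherwise
$|z_j|^p\leq2^{-p}$. Hence $|\phi_p(z)|\leq1+e<4$. For unit vectors
$v_1,\ldots,v_r$, apply Cauchy's inequality to
$\phi_p(x+\zeta_1v_1+\cdots+\zeta_rv_r)$ on the polydisc of radius $1/(4pr)$.
Since $r^r\leq3^rr!$ and $p^r\leq3^rr!\,e^{p/3}\leq3^rr!\,2^{p/2}$, we obtain
$$
\|D^r\phi_p(x)\|\leq4(4pr)^r\leq2^{p/2}\,144^r\,r!^2\qquad(r\geq1).
$$

Given increasing even integers $p_l$ and numbers $\delta_l>0$, split $\N$ into
consecutive blocks $I_l$ with $2^{p_l}$ elements, and define
$$
f(x)=\sum_{l=1}^\infty2^{-p_l}\phi_{p_l}\big(\delta_l^{-1}x|_{I_l}\big),
\qquad x_j=\delta_le_j\quad(j\in I_l).
$$
Then $f(0)=0$ and $\sum_{j\in I_l}f(x_j)=1-1/e$ for every $l$. The $r$-th
derivative of the $l$-th term has norm at most
$2^{-p_l/2}(144/\delta_l)^r\,r!^2$.

For (b), take $\delta_l=1$ and $p_l=2l$. For (a), take $\delta_l=1/l$, so that
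$\sum x_j$ is u.c. By hypothesis, $\sup_r(144\,l)^rr!^2/M_r$ is finite for each
$l$. So we can choose $p_l$ large enough for the above bound to be at most
$2^{-l}M_r$ for all $r\geq1$. In both cases the series defining $f$ converges
uniformly together with each of its derivatives, and $f$ has the required
properties. \fin

\end{document}
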